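\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ex}{\mathbf E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Vanishing along products]{Vanishing of Siegel modular forms along products and the construction of vector-valued forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the supremum of order divided by weight, for Siegel modular forms of degree $g$ vanishing along $\HH_j\times\HH_{g-j}$, is asymptotic to $jg/(\pi e)$ when $j=o(g/\log g)$. For $j=1$ this is a sharp threshold for the construction of vector-valued forms by Cl\'ery and van der Geer. Below it the construction yields almost all forms of the relevant weights, and above it none.
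\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine, for large degree, how strongly a Siegel modular form can vanish along a product of two Siegel upper half spaces, and how many vector-valued forms result from such vanishing. Let $f$ be a scalar-valued form of degree $g$ and weight $k$ that vanishes to order $r$ along $\HH_j\times\HH_{g-j}$. Cl\'ery and van der Geer \cite{CvdG} showed that its lowest Taylor term is a sum of tensor products of vector-valued forms. For $j=1$ the factors have weights $k+r$ and $(r,0,\ldots,0,k)$. They constructed the first cusp forms of several low degrees in this way, and they asked for the ideal of forms that vanish on the product; see also \cite{Igusa,Sasaki}. The reach of their construction and the symbolic powers of this ideal are both governed by the ratio $r/k$. For example, this ratio is $1/5$ for $\chi_{10}$, $1/3$ for $\chi_{18}$ and $1/2$ for the Schottky form.

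We prove that the supremum of $r/k$ equals
$$
\frac{jg}{\pi e}+O(j^2\log g)\qquad (1\le j\le g/\log g).
$$
The main term is the one predicted by counting conditions, as in Nagata's conjecture on plane curves. For $j=1$ we obtain a zero--one law. Write $r/k=x\,g/(\pi e)$. If $x<1$, the construction produces almost all vector-valued forms of weight $(r,0,\ldots,0,k)$, and if $x>1$ it produces none. The conditions are nevertheless far from independent. Vanishing along the product forces a high power of $\Delta$ into the lowest term, and the proportion of tensors that occur tends to $1-3x/\pi$ for $x<1$.

Earlier work in large degree concerns the order of vanishing at infinity. Tai \cite{Tai} obtained forms of high order by counting dimensions, and our existence proof follows his idea. Bounds in the other direction, by Eichler \cite{Eichler}, Poor and Yuen \cite{PY} and recently Bakker and Grushevsky \cite{BG}, use a point where the Petersson norm is maximal. One has no control over the period lattice at such a point, and the bounds in \cite{BG} differ by a factor two. Orders along a product have been determined for particular forms, in \cite{CvdG} and in Wang's work on the Kodaira dimension of $\mathcal A_6$ \cite{Wang}. We know of no earlier asymptotic result for them.

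We also apply the Schwarz lemma, but at a random point instead of a maximum. The number $g/(\pi e)$ enters as the squared length of the shortest vector of a random period lattice, as in Buser and Sarnak \cite{BS}. The second moment formula of Kelmer and Yu \cite{KY} shows that suitable tubes around the product are equidistributed as soon as their volume allows it. A bound of Howe and Oh \cite{Howe,Oh} lets us test this on a small power of the Petersson norm, uniformly in the form and its weight. The standard dimension formulas that we use are derived in an appendix.

\section{Developing Modular Forms along a Product}\label{sec-results}

We write $M_k(\Gamma_g)$ and $S_k(\Gamma_g)$ for the modular forms and cusp forms of weight $k$ on $\Gamma_g=\Sp(2g,\ZZ)$. Forms with values in the representation of $\mathrm{GL}_n$ of highest weight $\mathbf a=(a_1\ge\cdots\ge a_n)$ make up the space $M_{[\mathbf a]}(\Gamma_n)$. For $\mathbf a=(k+r,k,\ldots,k)$ we also write $M_{r,0,\ldots,0,k}(\Gamma_n)$, as in \cite{CvdG}.

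Let $1\le j\le g/2$ and write $\tau=\left(\begin{smallmatrix}\tau'&z\\ z^t&\tau''\end{smallmatrix}\right)$ with $\tau'\in\HH_j$. Let $t_r(f)$ be the part of degree $r$ in $z$ of $f\in M_k(\Gamma_g)$, and let $\ord_j(f)$ be the least $r$ with $t_r(f)\ne0$. If $\ord_j(f)\ge r$, then $t_r(f)$ is a section of $L^k\otimes\mathrm{Sym}^r(\EE_j\boxtimes\EE_{g-j})$, see \cite[\S2]{CvdG}. Here $\EE_n$ is the Hodge bundle and $L=\det\EE_j\boxtimes\det\EE_{g-j}$. By Cauchy's formula $t_r(f)$ lies in
$$
P_{k,r}=\bigoplus_\lambda M_{[k+\lambda]}(\Gamma_j)\otimes M_{[k+\lambda]}(\Gamma_{g-j}),
$$
where $\lambda$ runs through the partitions of $r$ with at most $j$ parts and $k+\lambda=(k+\lambda_1,k+\lambda_2,\ldots)$. These terms $t_r(f)$ form a subspace $T_{k,r}\subset P_{k,r}$, and
\begin{equation}\label{codim}
\operatorname{codim}\{f\in M_k(\Gamma_g):\ord_j(f)\ge\rho k\}=\sum_{r<\rho k}\dim T_{k,r}.
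\end{equation}
For even $k$ and odd $r$ we have $P_{k,r}=0$. We put
$$
\rho_{j,g}=\sup\Big\{\frac{\ord_j(f)}{k}: k>0,\ 0\ne f\in M_k(\Gamma_g)\Big\},
\qquad \mu=\frac{g}{\pi e}.
$$
Thus $1/\rho_{j,g}$ is the asymptotic initial degree of the symbolic powers of the ideal of the product, with orders measured on $\HH_g$. Throughout, $g_0$ is a sufficiently large absolute constant.

\begin{theorem}\label{thm-order}
For $g\ge g_0$ and $1\le j\le g/4$ we have
$$
j\mu\, g^{-8j/g}-j\ \le\ \rho_{j,g}\ \le\ j\mu\, g^{41j/g}.
$$
In particular, $\rho_{j,g}\sim jg/(\pi e)$ if $j=o(g/\log g)$.
\end{theorem}

Now take $j=1$. In the Fourier--Jacobi expansion $f=\sum_n\varphi_n(\tau'',z)e^{2\pi\ii n\tau'}$, let $b$ be the least index with $\varphi_b\ne0$. The elliptic factors of the lowest Taylor term are then divisible by $\Delta^b$. The table gives some examples from \cite{CvdG,Wang}.
$$
\begin{array}{|c|c|c|c|c|}\hline
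f&g&k&\ord_1(f)&b\\ \hline
\chi_{10}&2&10&2&1\\
\chi_{18}&3&18&6&2\\
J_8&4&8&4&1\\
F_{14}&6&14&10&2\\ \hline
\end{array}
$$

\begin{theorem}\label{thm-delta}
Let $g\ge g_0$ and let $f\in M_k(\Gamma_g)$ be non-zero with $r=\ord_1(f)$. Then
$$
r^2\le g^{25/g}\,(k^2+4\pi\mu\,k\,b).
$$
\end{theorem}

Let $W_{k,r}\subset M_{r,0,\ldots,0,k}(\Gamma_{g-1})$ be the smallest subspace such that $T_{k,r}\subset M_{k+r}(\Gamma_1)\otimes W_{k,r}$. It consists of the vector-valued forms that the construction yields. A quantity depending on $g$ and $k$ is called $o(1)$ if the upper limit of its absolute value, for even $k\to\infty$, tends to $0$ as $g\to\infty$.

\begin{theorem}\label{thm-law}
Let $j=1$ and fix $x>0$. If $x>1$, then for large $g$ we have $W_{k,r}=0$ whenever $r\ge x\mu k>0$. If $x<1$, then
$$
\frac{\sum_r\dim W_{k,r}}{\sum_r\dim M_{r,0,\ldots,0,k}(\Gamma_{g-1})}=1+o(1),
\qquad
\frac{\sum_r\dim T_{k,r}}{\sum_r\dim P_{k,r}}=1-\frac{3x}{\pi}+o(1),
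$$
where the sums run over the even $r$ with $0\le r<x\mu k$.
\end{theorem}

\begin{question}
These theorems do not give generators of the ideal. They also leave open the size of $\rho_{j,g}$ when $j$ is proportional to $g$. Does the count of conditions still give the right asymptotic value in that range?
\end{question}

\section{Dimensions of Spaces of Taylor Terms}

For a highest weight $\mathbf a$ of $\mathrm{GL}_n$ put
$$
D_n(\mathbf a)=A_n\prod_{i}(a_i-i)\prod_{i<l}\big((a_i-i)^2-(a_l-l)^2\big),
\qquad A_n=\prod_{i=1}^n\frac{\zeta(2i)}{(2\pi)^{2i}}.
$$
For scalar weight $k\to\infty$ we have $D_n(k)\sim A_n\prod_{i=1}^n k^i\,2^{i-1}(i-1)!$. Fix $g$, $j<g/2$ and $\rho$, and put $N=g(g+1)/2$. For even $k\to\infty$ and even $r\le\rho k$, the appendix gives
\begin{equation}\label{dims}
\begin{gathered}
\dim M_k(\Gamma_g)\sim\dim S_k(\Gamma_g)\sim 2D_g(k),\\
\dim P_{k,r}=4\sum_\lambda D_j(k+\lambda)D_{g-j}(k+\lambda)+O(k^{N-2}).
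\end{gathered}
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm-order}]
Put $c=\mu g^{-8j/g}$ and $\rho=j(c-1)$. We may assume that $c>1$. There are at most $(jck)^j$ partitions $\lambda$ of size less than $\rho k$ with at most $j$ parts. Each of them satisfies $k+\lambda_i\le jck$ and $\prod_{i\le j}(k+\lambda_i)\le(ck)^j$. Hence $D_j(k+\lambda)\le(jck)^{j^2}$ and
$$
D_{g-j}(k+\lambda)\le (jck)^{j^2}(ck)^{2j(g-2j)}\frac{A_{g-j}}{A_{g-2j}}D_{g-2j}(k-j).
$$
We have $A_{g-j}/A_g\le(2\pi)^{2jg}$, and $2^{i-1}(i-1)!\ge(2g/e)^g(2g)^{-2j}$ for $g-2j<i\le g$. Therefore
$$
\limsup_{k\text{ even}}\frac{\sum_{r<\rho k}\dim P_{k,r}}{\dim M_k(\Gamma_g)}
\le 2(jc)^{3j^2}(2g)^{4j^2}\Big(\frac c\mu\Big)^{2jg}\le 2g^{14j^2-16j^2}<1.
$$
By \eqref{codim} there is a non-zero form with $\ord_j(f)\ge\rho k$.
\end{proof}

For $j=1$ we shall need the exact limit. With $c=1+r/k$, the sum over even $r$ is a Riemann sum, and \eqref{dims} gives
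\begin{equation}\label{E}
\begin{split}
E(\rho)&:=\lim_{k\text{ even}}\frac{\sum_{r<\rho k}\dim P_{k,r}}{\dim M_k(\Gamma_g)}\\
&\phantom{:}=\frac{\pi^{2g}}{3\zeta(2g)(g-1)!\,(g-2)!}\int_1^{1+\rho}c^2(c^2-1)^{g-2}\,dc .
\end{split}
\end{equation}

\section{Random Symplectic Lattices}

Let $(V,\omega)$ be a real symplectic space of dimension $2n\ge6$. By a lattice we mean one on which $\omega$ is integral and unimodular. Lebesgue measure is normalized so that lattices have covolume one. The sign $\perp$ refers to $\omega$. We use three probability measures on the space of lattices:
\begin{itemize}
\item the $\Sp(V)$-invariant measure $m$;
\item for $v\ne0$, the measure $m_v$ on lattices with primitive vector $v$ that is invariant under the stabilizer of $v$;
\item for $\omega(v,w)=1$, the law $m_{v,w}$ of $\ZZ v\oplus\ZZ w\oplus\Lambda'$, where $\Lambda'$ is $m$-distributed in $\{v,w\}^\perp$.
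\end{itemize}
Unfolding gives Siegel's mean value formula in the form
\begin{equation}\label{unfold1}
\int\sum_{v\in\Lambda\text{ primitive}}\Psi(\Lambda,v)\,dm=\frac1{\zeta(2n)}\int_V\int\Psi(\Lambda,v)\,dm_v\,dv,
\end{equation}
see \cite[\S1]{KY}. In particular, the mean number of non-zero lattice vectors in a set is its volume.

Fix $v$. The hyperplanes $\omega(v,w)=d$ carry the quotient $dw$ of Lebesgue measure by $d\omega(v,\cdot)$. It equals $d\bar w\,d\eta$, where $\bar w$ is the class of $w$ modulo $\RR v$ and $\eta$ is the coordinate along $v$. The stabilizer of $v$ is a semidirect product of $\Sp(2n-2,\RR)$ and a Heisenberg group. So under $m_v$ the lattice $\Lambda_v=(\Lambda\cap v^\perp)/\ZZ v$ is $m$-distributed in $v^\perp/\RR v$. For an integer $d\ne0$, the classes of the $w\in\Lambda$ with $\omega(v,w)=d$ form a translate of $\Lambda_v$, which is uniformly distributed given $\Lambda_v$.

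The stabilizer acts transitively on each hyperplane minus $\RR v$. It follows that
\begin{equation}\label{slices}
\int\sum_{w\in\Lambda\setminus\RR v}F(w)\,dm_v=\sum_{d\in\ZZ}\int_{\omega(v,w)=d}F(w)\,dw,
\end{equation}
where for $d=0$ we used the mean value formula for $\Lambda_v$. In the same way,
\begin{equation}\label{unfold2}
\int\sum_{w\in\Lambda,\ \omega(v,w)=1}\Psi(\Lambda,w)\,dm_v=\int_{\omega(v,w)=1}\int\Psi(\Lambda,w)\,dm_{v,w}\,dw.
\end{equation}
The measure $m_{v,\bar w}=\int_0^1m_{v,w+\eta v}\,d\eta$ depends only on $v$ and $\bar w$. We write $\Ex$ for expectation.

\begin{proposition}\label{step}
{\rm (i)} If $v$ is a bounded random vector with density at most $\delta^2/5$, then $\Ex\,m_v=p\cdot m$ with $\|p-1\|_{L^2(m)}\le\delta$.

{\rm (ii)} Fix $v$. If $\bar w$ is a random class with $\omega(v,w)=1$ and density at most $\delta^2$, then $\Ex\,m_{v,\bar w}=p\cdot m_v$ with $\|p-1\|_{L^2(m_v)}\le\delta$.
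\end{proposition}

\begin{proof}
Let $F$ be the density, so that $\int F^2\le\sup F$.

In (i) we may assume that $F$ is even. By \eqref{unfold1} we have $p=\zeta(2n)\sum F(v)$, summed over the primitive vectors. The theorem of Kelmer and Yu \cite[Theorem 1]{KY} states that, for even bounded $F$ of compact support,
$$
\int p^2\,dm=\Big(\int F\Big)^2+2\zeta(2n)\int\big(F^2+F\cdot\iota F\big),
$$
where $\iota$ is an isometry of the space of even $L^2$-functions. Thus the variance of $p$ is at most $4\zeta(2n)\int F^2\le\delta^2$.

In (ii), by \eqref{unfold2}, $p$ is the sum of $F$ over a uniform translate of $\Lambda_v$. Given $\Lambda_v$, it has mean $1$ and variance $\sum|\widehat F(\xi)|^2$, summed over the non-zero vectors of the dual lattice. The mean of this variance is $\int|\widehat F|^2=\int F^2\le\delta^2$.
\end{proof}

\section{Two Inequalities for the Petersson Norm}\label{sec-norm}

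Let $G=\Sp(2g,\RR)$ and let $K=\mathrm U(g)$ be the stabilizer of $o=\ii 1_g$. We give $\RR^{2g}=\CC^g$ the $K$-invariant Hermitian form with imaginary part $\omega$ and real part the standard inner product $(\ ,\ )$. We associate the lattice $\gamma^{-1}\ZZ^{2g}$ to $\gamma\in G$. A $\Gamma_g$-invariant function of $\tau=\gamma o$ then becomes a $K$-invariant function of lattices.

For holomorphic $f$ and a weight $k>0$, put $\|f\|^2=|f|^2\det(\mathrm{Im}\,\tau)^k$. We use the bounded model $\tau(Z)=\ii(1+Z)(1-Z)^{-1}$, on which $K$ acts by $Z\mapsto UZU^t$. For $\gamma\in G$ we have
\begin{equation}\label{bounded}
\|f(\gamma\,\tau(Z))\|^2=|f_\gamma(Z)|^2\det(1-Z\bar Z)^k,
\end{equation}
where $f_\gamma(Z)$ is $f(\gamma\,\tau(Z))$ times a nowhere vanishing holomorphic function.

The first inequality says that a small power of the norm cannot concentrate on a small set. We need the following bound of Howe \cite{Howe}; it is the case of the roots $2\epsilon_1,\ldots,2\epsilon_n$ in \cite[Theorem 1.1]{Oh}. Let $n\ge2$ and consider a unitary representation of $\Sp(2n,\RR)$ without non-zero invariant vectors. Then the matrix coefficients of $\mathrm U(n)$-invariant unit vectors at $\diag(\alpha_1,\ldots,\alpha_n,\alpha_1^{-1},\ldots,\alpha_n^{-1})$ are bounded by $\prod_i\Xi(\diag(\alpha_i,\alpha_i^{-1}))$. Here $\Xi$ is the Harish-Chandra function of $\mathrm{SL}(2,\RR)$, which is less than $1$ outside $\mathrm{SO}(2)$.

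\begin{proposition}\label{holder}
Let $n\ge g_0-1$ and let $\Sp(2n,\RR)$ act ergodically on a probability space $X$, preserving the measure. Let $u$ be a bounded measurable function on $X$, and let $a,k>0$. Suppose that for each $y\in X$ there is a holomorphic $f$ on $\HH_n$ with $u(y\gamma)=\|f(\gamma o)\|^{2a/k}$ for all $\gamma$. Then $\|u\|_p\le4\|u\|_1$ for every power of two $p$ with $pa\le1/n$.
\end{proposition}

\begin{proof}
Let $\alpha=\diag(3^{1/2}1_n,3^{-1/2}1_n)$, so that $\alpha o=\tau(\frac12 1_n)$. Define
$$
R\psi(y)=\int_{\mathrm U(n)}\psi(yU\alpha)\,dU.
$$
The law of $UU^t$ is invariant under scalars of absolute value one. By \eqref{bounded} and subharmonicity we get $u\le(4/3)^{na}Ru\le\frac43Ru$.

For large $n$, Howe's bound shows that $R$ has norm at most $1/4$ on the $\mathrm U(n)$-invariant $L^2$-functions of mean zero. Hence $\|u\|_2\le\frac43\|u\|_1+\frac13\|u\|_2$, that is, $\|u\|_2\le2\|u\|_1$. Applying this to $u^q$ gives $\|u\|_{2q}\le2^{1/q}\|u\|_q$ for $q=1,2,4,\ldots,p/2$. The product of these inequalities gives the result.
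\end{proof}

The second inequality compares tubes around the product. Let $G'=\Sp(2j,\RR)$ and $G''=\Sp(2g-2j,\RR)$, so that $G'\times G''$ preserves $\HH_j\times\HH_{g-j}$. A \emph{frame} is a symplectic basis $(v_1,v_2;\ldots;v_{2j-1},v_{2j})$ of a real subspace of $\CC^g$. Its Gram matrix is $S=((v_i,v_l))$. Frames with the same $S$ have the same Hermitian Gram matrix, so they are equivalent under $K$.

Let $\gamma\in G$ send a frame to the standard frame of $\RR^{2j}$. For a bounded continuous $\Gamma_{g-j}$-invariant function $u$ on $\HH_g$, the mean
$$
I(S)=\int_{\Gamma_{g-j}\backslash G''}u(h\gamma o)\,dh
$$
then depends only on $S$. If $u$ is $\Gamma_g$-invariant, this is its mean over the lattices $\ZZ v_1\oplus\cdots\oplus\ZZ v_{2j}\oplus\Lambda'$, with $\Lambda'$ distributed according to $m$.

Frames have the following normal form. For $z\in\CC^j$ with $|z_i|<1$, let $Z(z)$ have the entries $z_i$ at the places $(i,j+i)$ and $(j+i,i)$, and zeros elsewhere. For real $s_i\ge0$ we have $\tau(Z(s))=\ii Y$, where $Y$ consists of an identity block and the blocks
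$$
\begin{pmatrix}c_i&\sqrt{c_i^2-1}\\ \sqrt{c_i^2-1}&c_i\end{pmatrix},
\qquad s_i^2=\frac{c_i-1}{c_i+1}.
$$
The frame belonging to $\gamma=\diag(Y^{1/2},Y^{-1/2})$ has Gram matrix $\diag(c_1,c_1,\ldots,c_j,c_j)$. By Williamson's theorem every $S$ takes this form after a symplectic change of basis, and $c_i\ge1$ by the Cauchy--Schwarz inequality. Thus in the definition of $I(S)$ we may take $\gamma o=h'\tau(Z(s))$ with $h'\in G'$. We call the $c_i$ the symplectic eigenvalues of $S$. Replacing $S$ by $\theta S$ with $\theta>1$ keeps $h'$ and replaces $c_i$ by $\theta c_i$.

\begin{proposition}\label{schwarz}
Let $f$ be holomorphic on $\HH_g$ and vanish to order $r=\rho k$ along $\HH_j\times\HH_{g-j}$. Let $a>0$ and suppose that $u=\|f\|^{2a/k}$ is bounded and $\Gamma_{g-j}$-invariant. If the symplectic eigenvalues of $S$ lie in $(1,C]$ and $\theta>1$, then
$$
I(\theta S)\ge\theta^{\,2a\left(\rho/(\theta C)-j\right)}\,I(S).
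$$
\end{proposition}

\begin{proof}
Put $\Phi(z)=\int|f_{hh'}(Z(z))|^{2a/k}\,dh$. By \eqref{bounded},
$$
I(S)=\Phi(s)\prod_i\Big(\frac2{c_i+1}\Big)^{2a}.
$$
The diagonal matrices in $K\cap G''$ rotate the $z_i$ independently, so $\Phi$ depends only on the $|z_i|$. Circular means of subharmonic functions increase with the radius. Hence $\Phi$ increases with each $|z_i|$. The same fact, applied to $\xi\mapsto|\xi^{-r}f_{hh'}(Z(\xi z))|^{2a/k}$, gives $\Phi(\kappa z)\le\kappa^{2a\rho}\Phi(z)$ for $0<\kappa<1$.

Let $s'$ correspond to $\theta S$. Then
$$
\log\frac{s_i'}{s_i}=\int_{c_i}^{\theta c_i}\frac{dc}{c^2-1}\ge\frac{\theta-1}{\theta c_i}\ge\frac{\log\theta}{\theta C}.
$$
So $s_i\le\kappa s_i'$ with $\kappa=\theta^{-1/(\theta C)}$, and $\Phi(s)\le\kappa^{2a\rho}\Phi(s')$. Since $\theta c_i+1\le\theta(c_i+1)$, the result follows.
\end{proof}

\section{Restricting from Large Degree}

We now prescribe a frame inside a random lattice, one vector at a time. If the squared lengths slightly exceed $\mu$, each step hardly changes the distribution of the lattice. The means $I(S)$ are then nearly independent of the scale, whereas Proposition \ref{schwarz} forces them to grow if the order of vanishing is large.

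\begin{proof}[Proof of the upper bound in Theorem \ref{thm-order}]
It suffices to treat cusp forms, since we can multiply a high power of any form by a fixed cusp form. So let $f\in S_k(\Gamma_g)$ be non-zero, and put
$$
\theta=1+\frac1g,\quad c=\mu g^{40j/g},\quad a=\frac{1}{4^jg},\quad\delta=g^{-7j},\quad u=\|f\|^{2a/k}.
$$
The function $u$ is bounded.

Let $B$ be a random symmetric matrix of size $2j$ whose entries on and above the diagonal are independent and uniform in $[-g^{-2},g^{-2}]$. Its operator norm is at most $1/(2g)$. Let $d$ be $c$ or $\theta c$, and let $J$ be the matrix of $\omega$ on a frame. The Hermitian matrix $d(1+B)+\ii J$ has all eigenvalues at least
$$
c\big(1-1/(2g)\big)-1\ge c(1-10/g).
$$
So there are frames $(v_1,\ldots,v_{2j})$ with Gram matrix $d(1+B)$. We choose one at random in a $K$-invariant way.

We first bound the density of $v_l$ given $v_1,\ldots,v_{l-1}$. Let $D\le(2d)^{l-1}$ be the Hermitian Gram determinant of these vectors. Let $q$ be the squared distance from $v_l$ to their complex span, so that $q\ge c(1-10/g)$. The vector $v_l$ lies in an affine space defined by the values $\omega(v_i,v_l)$ for $i<l$. The quotient of Lebesgue measure by the $d\omega(v_i,\cdot)$ on this space is
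$$
\frac1D\,\frac{\pi^{g-l+1}q^{g-l}}{(g-l)!}\prod_{i\le l}d(v_i,v_l)
$$
times the invariant probability measure on the unit sphere of $\CC^{g-l+1}$. The $l$ inner products $(v_i,v_l)$ are uniform in intervals of length $2dg^{-2}$. Since $n!\le g(g/e)^n$ for $n\le g$, the density of $v_l$ is
\begin{equation}\label{density}
\Big(\frac{g^2}{2d}\Big)^l\frac{D\,(g-l)!}{\pi^{g-l+1}q^{g-l}}
\le g^{4j+1}\Big(\frac\mu q\Big)^{g-l}\le e^{11}g^{-15j}\le\frac{\delta^2}5 .
\end{equation}
Here we used $g-l\ge g/2$. For odd $l$ the reference measure is Lebesgue measure on $\{v_1,\ldots,v_{l-1}\}^\perp$. For even $l$ it is the measure $d\bar w\,d\eta$ attached to $v_{l-1}$ in $\{v_1,\ldots,v_{l-2}\}^\perp$. In that case $\eta$ is confined, for given $\bar w$, to an interval of length $2dg^{-2}/|v_{l-1}|^2<1$. So \eqref{density} also bounds the density of the class of $v_l$.

Choose $\eta_1,\ldots,\eta_j$ independently and uniformly in $[0,1]$, and put
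$$
\Pi_i=\ZZ v_{2i-1}\oplus\ZZ(v_{2i}+\eta_iv_{2i-1}).
$$
Let $\nu_{2i}$ be the law of $\Pi_1\oplus\cdots\oplus\Pi_i\oplus\Lambda'$, where $\Lambda'$ has law $m$ in the symplectic complement. Define $\nu_{2i+1}$ in the same way with $m_{v_{2i+1}}$ in place of $m$. Thus $\nu_0=m$. We condition on the earlier choices and apply Proposition \ref{step} in the complement. The Cauchy--Schwarz inequality gives
\begin{equation}\label{chain}
\Big|\int\psi\,d\nu_l-\int\psi\,d\nu_{l-1}\Big|\le\delta\,\|\psi\|_{L^2(\nu_{l-1})}\qquad(1\le l\le2j)
\end{equation}
for bounded $\psi$. Taking $\psi=u^p$ we find $\|u\|_{L^p(\nu_l)}\le2^{1/p}\|u\|_{L^{2p}(\nu_{l-1})}$. Together with Proposition \ref{holder} this yields
$$
\|u\|_{L^2(\nu_l)}\le2\|u\|_{L^{4^j}(m)}\le8\int u\,dm\qquad(l<2j).
$$

Write $dS$ for the Gram matrix of the given basis of $\Pi_1\oplus\cdots\oplus\Pi_j$. The law of $S$ does not depend on $d$, and $\int u\,d\nu_{2j}=\Ex\,I(dS)$. Summing \eqref{chain} for $\psi=u$ gives
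\begin{equation}\label{equi}
\Big|\Ex\,I(dS)-\int u\,dm\Big|\le16j\,g^{-7j}\int u\,dm\qquad(d=c,\ \theta c).
\end{equation}

The symplectic eigenvalues of $cS$ are those of $c(1+B)$. They lie between the extreme eigenvalues of that matrix, hence in $(1,\theta c]$. Suppose that $\ord_j(f)\ge\theta^3jck$. Then Proposition \ref{schwarz} gives
$$
I(\theta cS)\ge\theta^{2a/g}I(cS)\ge(1+g^{-4j})\,I(cS),
$$
which contradicts \eqref{equi} for $g\ge g_0$. Hence $\rho_{j,g}\le\theta^3jc\le j\mu g^{41j/g}$.
\end{proof}

\section{Dividing by Delta}

For $j=1$ we can apply the same argument to one term of the Fourier--Jacobi expansion. The first vector of the frame is then given, and only the second has to be chosen.

\begin{proof}[Proof of Theorem \ref{thm-delta}]
We may assume that $\rho=r/k>1$. As $f$ vanishes on $\HH_1\times\HH_{g-1}$, it is a cusp form. The function $F=\varphi_b(\tau'',z)e^{2\pi\ii b\tau'}$ is obtained from $f$ by integration over the real part of $\tau'$. So it has bounded norm and vanishes to order at least $r$ along $z=0$. Put $a=1/(2g)$, $\beta=4\pi b/k$ and $u=\|F\|^{2a/k}$.

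The function $u$ is invariant under the stabilizer in $\Gamma_g$ of the first basis vector $\mathbf e_1$. It is therefore a $K$-invariant function of the pair $(\Lambda,v)=(\gamma^{-1}\ZZ^{2g},\gamma^{-1}\mathbf e_1)$. With $Y=\mathrm{Im}\,\tau$, $Y''=\mathrm{Im}\,\tau''$ and $y=\mathrm{Im}\,z$, we have $\sigma:=|v|^2=(Y^{-1})_{11}$ and
$$
\|F\|^2=\sigma^{-k}e^{-4\pi b/\sigma}\cdot|\varphi_b|^2\det(Y'')^k\,e^{-4\pi b\,y(Y'')^{-1}y^t}.
$$
The distribution of $(\tau'',z)$ under $m_v$ does not depend on $\sigma$. Hence
$$
\bar u(\sigma):=\int u\,dm_v=u_0\,\sigma^{-a}e^{-a\beta/\sigma}
$$
with a constant $u_0>0$.

Take $v=\sqrt\sigma\,\mathbf e_1$. As $u$ is invariant under real translations of $\tau'$, it descends to the space of translates of lattices in $\CC^{g-1}$. The group $G''$ acts ergodically on that space, because $\Gamma_{g-1}$ acts ergodically on $\RR^{2g-2}/\ZZ^{2g-2}$. On the orbit of $\gamma$, the function $u$ comes from the restriction of $F|_k\gamma$ to $\{\ii\}\times\HH_{g-1}$. So Proposition \ref{holder} gives $\|u\|_{L^2(m_v)}\le4\bar u(\sigma)$ for every $\sigma$.

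Put $\mu_1=\mu g^{24/g}$, $\theta=1+1/g$ and $\sigma=\rho^2/(\mu_1+1)$. For a frame $(v,w)$ let $q$ be the squared distance from $w$ to $\CC v$. Its symplectic eigenvalue $c$ satisfies $c^2=1+\sigma q$. Let $S$ be the Gram matrix of a frame with $q$ uniform in $[\mu_1,\mu_1+1]$ and, independently, $(v,w)/\sigma$ uniform in $[0,1]$. We give the component of $w$ orthogonal to $\CC v$ a uniform direction. Then $\bar w$ has density
$$
\frac{(g-2)!}{\pi^{g-1}q^{g-2}}\le g\Big(\frac{\mu}{\mu_1}\Big)^{g-2}\le g^{-10}.
$$
Passing to $\theta S$ replaces $\sigma$ by $\theta\sigma$ and $q$ by $\theta q+(\theta^2-1)/(\theta\sigma)$, so the same bound holds for it. Proposition \ref{step}(ii) now gives
$$
\Ex\,I(S)=\bar u(\sigma)\big(1+O(g^{-5})\big),\qquad
\Ex\,I(\theta S)=\bar u(\theta\sigma)\big(1+O(g^{-5})\big).
$$

Apply Proposition \ref{schwarz} with $C=\sqrt{1+\rho^2}$, take logarithms and divide by $a\log\theta$. Since $1-1/\theta\le\log\theta$, we obtain
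$$
\frac\beta\sigma\ge\frac{2\rho}{\theta\sqrt{1+\rho^2}}-1-O(g^{-3})\ge1-\frac3g-\frac1{\rho^2}.
$$
Thus $(1-3/g)\rho^2\le1+\beta(\mu_1+1)$. For $g\ge g_0$ this implies $\rho^2\le g^{25/g}(1+\beta\mu)$.
\end{proof}

\section{The Vector-valued Forms That Occur}

We keep $j=1$. A \emph{plane} of a lattice $\Lambda$ is a sublattice $\Pi=\ZZ v\oplus\ZZ w$ with $\omega(v,w)=1$. Its area $c(\Pi)\ge1$ is the symplectic eigenvalue of the frame $(v,w)$. Let $\Omega_\rho$ be the set of lattices that have a plane of area less than $1+\rho$. By the normal form of Section \ref{sec-norm}, it corresponds to the points
$$
\gamma\,\tau(Z(s)),\qquad\gamma\in G'\times G'',\quad s^2<\rho/(\rho+2).
$$
Forms that vanish to order $\rho k$ are exponentially small on this tube. It is a `forbidden region' in the sense of the theory of partial Bergman kernels, cf.\ \cite{CM}.

\begin{proposition}\label{bergman}
For $g\ge3$ and $\rho>0$ we have
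$$
\liminf_{k\ \mathrm{even}}\frac{\sum_{r<\rho k}\dim T_{k,r}}{\dim M_k(\Gamma_g)}\ge m(\Omega_\rho).
$$
\end{proposition}

\begin{proof}
Let $N_k\subset S_k(\Gamma_g)$ consist of the forms with $\ord_1\ge\rho k$. Let $B_k$ and $B_k'$ be the sums $\sum\|f_i\|^2$ over $L^2(m)$-orthonormal bases of $S_k(\Gamma_g)$ and $N_k$ respectively. Then $B_k'\le B_k$.

For $k>2g$, Godement's formula for the reproducing kernel \cite[\S6]{Klingen} reads
$$
B_k(\tau)=D_g(k)\sum_{\gamma\in\Gamma_g}\varepsilon(\gamma,\tau)^k .
$$
The series converges absolutely and locally uniformly, and $|\varepsilon|\le1$, with equality only if $\gamma\tau=\tau$. The terms $\gamma=\pm1$ equal $1$. By \eqref{dims}, $B_k/\dim S_k(\Gamma_g)$ is locally uniformly bounded and tends to $1$ almost everywhere.

The function $\phi(s)=s^{2\rho}(1-s^2)^2$ increases strictly for $s^2\le\rho/(\rho+2)$. For $s<s'$ in this range, $\gamma\in G'\times G''$ and $f\in N_k$, the Schwarz lemma and \eqref{bounded} give
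$$
\|f(\gamma\,\tau(Z(s)))\|^2\le\Big(\frac{\phi(s)}{\phi(s')}\Big)^k\max_{|z|=s'}\|f(\gamma\,\tau(Z(z)))\|^2 .
$$
Now $B_k'(\tau)$ is the maximum of $\|f(\tau)\|^2$ over the unit vectors $f\in N_k$. So $B_k'\to0$ on $\Omega_\rho$. Finally,
$$
\dim S_k(\Gamma_g)-\dim N_k\ge\int_{\Omega_\rho}(B_k-B_k')\,dm,
$$
and the result follows from Fatou's lemma and \eqref{codim}.
\end{proof}

The mean number of planes of area less than $1+\rho$ will turn out to be exactly $E(\rho)$. To estimate $m(\Omega_\rho)$ we have to find the part of the tube that does not overlap itself.

\begin{proposition}\label{tube}
For fixed $0<x<1$ and $g\to\infty$ we have
$$
m(\Omega_{x\mu})\ge\big(1-3x/\pi+o(1)\big)E(x\mu).
$$
\end{proposition}

\begin{proof}
For a frame $(v,w)$ put $\sigma=|v|^2$, $\eta=(v,w)/\sigma$ and $y=c/\sigma$, and write $c^2=1+\sigma q$ as before. Almost every plane has exactly two symplectic bases $\pm(v,w)$ with $\eta+\ii y$ in the standard fundamental domain of $\Gamma_1$. By \eqref{unfold1} and \eqref{unfold2}, the mean number of planes is given by the measure
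$$
\frac1{2\zeta(2g)}\,\frac{\pi^g\sigma^{g-1}}{(g-1)!}\,\frac{\pi^{g-1}q^{g-2}}{(g-2)!}\,d\sigma\,dq\,d\eta
=\frac3\pi\,E'(c-1)\,dc\,\frac{d\eta\,dy}{y^2}.
$$

Fix $y_0$ and $x_1$ with $1<y_0$ and $xy_0<x_1<1$. Put $c_0=1+x\mu$, and call a plane \emph{good} if $c<c_0$ and $y<y_0$. The mean number of good planes is $(1-3/(\pi y_0))E(x\mu)$. For large $g$, the reduced basis vectors of a good plane have squared length at most $g$. Moreover, each non-zero vector $v$ of a good plane satisfies
\begin{equation}\label{good}
c^2/|v|^2\le cy\le x_1\mu .
\end{equation}

We claim that, uniformly for good $\Pi$, the lattice $\Pi\oplus\Lambda'$ with $m$-distributed $\Lambda'$ has no other good plane with probability $1-o(1)$. Given this, unfolding shows that the lattices with exactly one good plane have measure $(1-3/(\pi y_0)+o(1))E(x\mu)$. The proposition then follows by letting $y_0$ tend to $1/x$.

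By the normal form we have $\Pi^\perp=V_1\oplus V_0$. Here $V_0\cong\CC^{g-2}$ is orthogonal to $\Pi$ and $V_1$ for the Hermitian form, and $V_1$ has a symplectic basis of two vectors of squared length $c(\Pi)\le g$. In this basis, the $V_1$-component of any vector of squared length at most $g$ lies in $Q=[-g,g]^2$. Let $\Pi'\ne\Pi$ be another good plane.

Suppose first that $\Pi\cap\Pi'\ne0$. Then $\Pi'$ has a basis $(v',w')$ with $v'\in\Pi$. The component $\ell\in\Lambda'$ of $w'$ is non-zero and does not change if we add a real multiple of $v'$ to $w'$. By \eqref{good} we can make the squared length of $w'$ at most $x_1\mu$ in this way. So $\ell$ lies in the product of $Q$ and a ball of squared radius $x_1\mu$ in $V_0$. The mean number of such $\ell$ is
$$
4g^2\,\frac{(\pi x_1\mu)^{g-2}}{(g-2)!}\le g^{O(1)}x_1^{g-2}=o(1).
$$

Suppose next that $\Pi\cap\Pi'=0$. The components $\ell,\ell'\in\Lambda'$ of a reduced basis of $\Pi'$ are linearly independent. Their $V_1$-components lie in $Q$. Their $V_0$-components $\ell_0,\ell_0'$ are orthogonal projections of that basis. So they have squared length at most $g$ and span a parallelogram of area at most $c_0$. These conditions persist if we replace $\ell$ by the primitive vector on its ray.

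We count such pairs with \eqref{unfold1} and \eqref{slices}. There are $O(g^2)$ possible values of $\omega(\ell,\ell')$. Fix $\ell$ and put $\sigma=|\ell_0|^2$. The component of $\ell_0'$ orthogonal to $\CC\ell_0$ has squared length at most $c_0^2/\sigma$. Eliminating the coordinate along $\ii\ell_0$, we see that the possible $\ell'$ in each hyperplane have measure at most
$$
4g^2\cdot2\sqrt g\cdot\sigma^{-1/2}\,\frac{(\pi c_0^2/\sigma)^{g-3}}{(g-3)!}.
$$
The mean number of pairs is therefore at most
$$
g^{O(1)}\int_0^g\frac{\pi^{g-2}\sigma^{g-3}}{(g-3)!}\,\frac{(\pi c_0^2/\sigma)^{g-3}}{(g-3)!}\,\frac{d\sigma}{\sqrt\sigma}
\le g^{O(1)}\Big(\frac{c_0}\mu\Big)^{2g-6}=o(1).
$$
This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-law}]
The case $x>1$ follows from Theorem \ref{thm-order}. Let $x<1$, and denote the two ratios in the theorem by $\mathcal W$ and $\mathcal T$. Propositions \ref{bergman} and \ref{tube}, together with \eqref{E}, give
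\begin{equation}\label{lower}
\mathcal T\ge1-3x/\pi+o(1).
\end{equation}

Put $d_r=\dim M_{r,0,\ldots,0,k}(\Gamma_{g-1})$, so that $\dim P_{k,r}=((k+r)/12+O(1))\,d_r$. Fix $0<x'<x$. By \eqref{E}, the terms with $r<x'\mu k$ contribute to $\sum\dim P_{k,r}$ a proportion that is exponentially small in $g$. The same then holds for $\sum d_r$. As $x'$ is arbitrary,
$$
\sum\dim P_{k,r}=(1+o(1))\,\frac{x\mu k}{12}\sum d_r.
$$

Let $x'\mu k\le r<x\mu k$. By Theorem \ref{thm-delta}, every form of order $r$ has $b\ge b_0$, for an integer $b_0=(1+o(1))x'^2\mu k/(4\pi)$. Hence $T_{k,r}\subset\Delta^{b_0}M_{k+r-12b_0}(\Gamma_1)\otimes W_{k,r}$, and
$$
\dim T_{k,r}\le\frac{x\mu k}{12}\Big(1-\frac{3x'^2}{\pi x}+o(1)\Big)\dim W_{k,r}.
$$
Summing over $r$ and letting $x'$ tend to $x$, we get $\mathcal T\le(1-3x/\pi)\mathcal W+o(1)$. Since $\mathcal W\le1$ and $1-3x/\pi>0$, comparison with \eqref{lower} proves both assertions.
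\end{proof}

\begin{remark}
The proof shows that the constant $4\pi$ in Theorem \ref{thm-delta} cannot be lowered. A smaller constant would give an upper bound for $\mathcal T$ that contradicts \eqref{lower}.
\end{remark}

\section{Appendix: Dimensions in Large Weight}

We derive \eqref{dims} by the usual Riemann--Roch argument. Take smooth projective toroidal compactifications of the level $3$ quotients of $\HH_j$ and $\HH_{g-j}$, equivariant for the two factors of $\mathcal G=\Sp(2j,\mathbb F_3)\times\Sp(2g-2j,\mathbb F_3)$. The Hodge bundles extend, and modular forms are the sections of the associated bundles \cite[Ch.~V]{FC}. The extensions are nef by the semipositivity theorem \cite{Kawamata}.

The projective bundle $\mathbb P=\mathbb P(\EE_j\boxtimes\EE_{g-j})$ of rank one quotients has dimension $N-1$, and
$$
P_{k,r}=H^0(\mathbb P,L^k\otimes\mathcal O(r))^{\mathcal G}.
$$
By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}, there is a very ample divisor $H$ such that every nef line bundle twisted by $H$ has no higher cohomology. Restriction to $H$ shows that the higher cohomology of $L^k\otimes\mathcal O(r)$ has dimension $O(k^{N-2})$ for $0\le r\le\rho k$.

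For even $k$ and $r$ the four elements $(\pm1,\pm1)$ act trivially. The other elements of $\mathcal G$ have fixed loci of dimension at most $N-2$. By the holomorphic Lefschetz formula their traces are $O(k^{N-2})$. Therefore
$$
\dim P_{k,r}=\frac4{|\mathcal G|}\,\frac{c_1(L^k\otimes\mathcal O(r))^{N-1}}{(N-1)!}+O(k^{N-2}).
$$

This intersection number is a combination of Chern numbers of the two Hodge bundles. By Hirzebruch--Mumford proportionality \cite{Mumford} it can be computed on the compact duals. For a factor of degree $n$, the proportionality constant is, up to sign, $|\Sp(2n,\mathbb F_3)|\,2^{-n}\prod_{i=1}^n|\zeta(1-2i)|$. By the formulas of Bott and Weyl, the bundle of weight $\mathbf a$ on the compact dual has Euler characteristic
$$
\pm\frac{D_n(\mathbf a)}{A_n\prod_{i=1}^n(2i-1)!},
$$
with the same sign. Since $|\zeta(1-2i)|=2(2i-1)!\,\zeta(2i)/(2\pi)^{2i}$, this gives the formula for $\dim P_{k,r}$. The same argument for $(\det\EE_g)^k$ gives $\dim M_k(\Gamma_g)\sim2D_g(k)$. The codimension of $S_k(\Gamma_g)$ is at most $\dim M_k(\Gamma_{g-1})$, which has lower order.

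\end{document}
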